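\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title{On disjoint swaps in highly connected biregular multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ children holds $k$ balls, and there are $n$ balls of each
of $k$ colors. F.~V.~Petrov conjectured that one round of pairwise
disjoint swaps can leave every child with one ball of each color.
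Let $\mu$ be the largest number of balls of one color held by one
child. We prove the conjecture whenever the multigraph of children
and colors is $(2\mu)^C$-edge-connected, and whenever
$\gcd(n,k)\ge(2\mu)^C$, where $C$ is an absolute constant.
It follows that for every distribution all but $(2\mu)^{O(1)}$ children
can be satisfied, regardless of $n$ and $k$. We show that removing this
error for every fixed $\mu$ and large $n,k$ is equivalent to the full
conjecture, which we do not settle. We also prove the conjecture
whenever the second singular value of the multiplicity matrix is at most
a small absolute constant times the first.
\end{abstract}

\section{Introduction}

\begin{definition}
An \emph{$(n,k)$-distribution} is a bipartite multigraph $G$ on
$V=X\sqcup Y$, where $|X|=n$ and $|Y|=k$, with degrees $d(x)=k$ on $X$
and $d(y)=n$ on $Y$. The vertices of $X$ are \emph{children}, those of
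$Y$ are \emph{colors}, and an edge $e$ is a \emph{ball} with holder
$x(e)$ and color $y(e)$. We write $M$ for the $X\times Y$ matrix of
edge multiplicities and $\mu$ for its largest entry.
\end{definition}

\begin{definition}
For an involution $\iota$ of the balls, let $M^\iota_{xy}$ count the
balls $e$ with $x(\iota(e))=x$ and $y(e)=y$. The distribution is
\emph{solvable} if $M^\iota$ is the matrix of ones for some $\iota$.
\end{definition}

\begin{conjecture}[Petrov; see \cite{BPSU}]\label{Conj}
Every distribution is solvable.
\end{conjecture}

Bogdanov, Petrov, Sadovnichiy and Ushakov~\cite{BPSU} proved a
version of this statement that respects the support of $M$ but not its
entries, and thereby answered a question of Higgins from semigroup
theory. They proved Conjecture~\ref{Conj} itself for
$k\equiv0,\pm1,\pm2\pmod n$ and for $n=6$, and they report that it also
holds when $\min(n,k)\le9$ or the support of $M$ is a forest.
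Apart from the last case, these results need special values of $n$
and $k$. We give conditions on the cuts of $G$ that apply to
arbitrary residues and ratios of $n$ and $k$.

\begin{definition}
For $S\subseteq V$, put $\vol S=\sum_{v\in S}d(v)$. A function is
\emph{balanced on $S$} if its sums over $S\cap X$ and $S\cap Y$ agree.
The set $S$ is \emph{balanced} if $d$ is balanced on it, that is, if
$k|S\cap X|=n|S\cap Y|$.
\end{definition}

\begin{definition}
Let $0<\Phi\le1$. A subgraph $H$ of $G$ is a \emph{$\Phi$-expander} if,
for every partition $V(H)=S\sqcup S'$, at least
$\Phi\min(\vol S,\vol S')$ edges of $H$ join $S$ to $S'$.
Volumes are always taken in $G$, and edges are counted with multiplicity.
\end{definition}

\section{Main results}

\begin{theorem}\label{MainT}
There is an absolute constant $C$ with the following property.
If every vertex set with fewer than $(2\mu)^C$ outgoing edges is
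balanced, then $G$ is solvable. In particular, $G$ is solvable if it is
$(2\mu)^C$-edge-connected, or if $\gcd(n,k)\ge(2\mu)^C$.
\end{theorem}

The last case follows because at least
$\bigl|k|S\cap X|-n|S\cap Y|\bigr|$ edges leave any set $S$.
The next statement has no hypothesis on $G$.

\begin{corollary}\label{ErrorC}
There is an absolute constant $C'$ such that every distribution admits
an involution $\iota$ with $\sum_{x,y}|M^\iota_{xy}-1|\le(2\mu)^{C'}$.
\end{corollary}

For expanders we can allow multiplicities of linear size.

\begin{theorem}\label{ExpanderT}
There is an absolute constant $c>0$ such that $G$ is solvable whenever
it is a $\Phi$-expander and $\mu\le c\,\Phi^{100}\max(n,k)$.
\end{theorem}

\begin{corollary}\label{SpectralC}
There is an absolute constant $c'>0$ such that $G$ is solvable whenever
the second singular value of $M$ is at most $c'\sqrt{nk}$.
\end{corollary}

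The first singular value is $\sqrt{nk}$, so Conjecture~\ref{Conj} is
this statement with $c'=1$. Our last theorem shows that the small cuts
excluded in Theorem~\ref{MainT} can encode an arbitrary instance of
the conjecture.

\begin{theorem}\label{BarrierT}
If some $(n_0,k_0)$-distribution is unsolvable, then there are
unsolvable distributions with $\mu\le2(n_0+k_0)$ and with
$\min(n,k)$ arbitrarily large.
\end{theorem}

As in~\cite{BPSU}, we look for an auxiliary labeling of the balls whose
matrix is symmetric. There a labeling is found first and symmetrized
afterwards. Here we construct the matrix first, with most of its rows in
a few large blocks of equal rows. Each block is treated as one label and
is split at the end, as in the amalgamation method~\cite{Hi}.
For Theorem~\ref{MainT} we cut $G$ into expanders and use the edges
between them to correct their imbalance. This plan comes from work on
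Hamilton cycles in dense regular graphs~\cite{KLOS}.

\section{Proofs of the main results}

Interchanging children and colors transposes $M^\iota$. Until
Section~\ref{sec:barrier} we therefore assume $n\ge k$, and we put
\[
 \alpha=n/k,\qquad q=\lfloor\alpha\rfloor\ge\alpha/2.
\]
All constants in $O(\cdot)$ are absolute. The \emph{degree} $w(v)$ of a
function $w$ on edges is its sum over the edges at $v$. The value of a
function on a set means the sum of its values.

\subsection{Labels, flows, and decompositions}

We extend every matrix $Q$ on $Y\times Y$ by setting $Q(z,x)=1$ for
$z\in Y$ and $x\in X$. The first lemma is the symmetrization argument
of~\cite{BPSU}.

\begin{lemma}\label{Labels}
Let $Q$ be symmetric on $Y\times Y$. If $G$ splits into subgraphs $G_z$,
$z\in Y$, with degrees $Q(z,\cdot)$, then $G$ is solvable.
\end{lemma}

\begin{proof}
For $y\ne z$, pair the balls of color $y$ in $G_z$ with the balls of
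color $z$ in $G_y$. After these swaps, each child has a ball of color
$z$ in place of its unique ball in $G_z$.
\end{proof}

We use two classical facts about bipartite multigraphs.
\begin{itemize}
\item[(R)] Every function from the edges to $[0,1]$ is a convex
combination of subgraphs whose degrees and total size differ from its
own by less than $1$. This is the integrality of flow polytopes.
In particular, the entries of a matrix with integer line sums can be
rounded up or down without changing these sums.
\item[(K)] For every $m$, the edges split into $m$ subgraphs whose degrees
at each vertex differ by at most $1$; see~\cite{dW} or~\cite{BPSU}.
\end{itemize}
The definition of an expander also gives the following fact.
\begin{itemize}
\item[(E)] If vertices and edges are deleted from a $\Phi$-expander so
that each remaining vertex $v$ loses at most $\Phi d(v)/2$ edges, the
result is a $\Phi/2$-expander.
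\end{itemize}

\begin{lemma}\label{Flow}
Let $H$ be a $\Phi$-expander, and let $g$ be balanced on $V(H)$ with
$|g(v)|\le\rho\Phi d(v)$. Then some $f:E(H)\to[-\rho,\rho]$ has
degrees $g$.
\end{lemma}

\begin{proof}
View $f$ as a flow from children to colors, with supplies $g(x)$ and
demands $g(y)$. For a partition $V(H)=S\sqcup S'$, the net supply of $S$
is at most $\rho\Phi\min(\vol S,\vol S')$ in absolute value. The capacity
of the cut is at least this, so the max-flow min-cut theorem applies.
\end{proof}

\begin{lemma}\label{Integral}
Let $H\subseteq G$ have degrees at least $d(v)/2$, and let its components
be $\Psi$-expanders. Suppose $w_1,\dots,w_K:E(H)\to[\rho,1]$ have sum $1$
and integer degrees, where $\rho>0$. If $k(\rho\Psi)^6$ exceeds a
suitable absolute constant, then $H$ splits into $K$ subgraphs with the
same degrees as $w_1,\dots,w_K$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Note that $K\le1/\rho$, and put
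$r=\lceil16K/(\rho\Psi)\rceil$.

We first reserve some edges. By~\cite[Corollary~1.5]{MSS}, vectors with
$\sum u_eu_e^{\mathsf T}=I$ and $\|u_e\|^2\le\varepsilon$ can be
partitioned into $r$ parts so that the sum of $u_eu_e^{\mathsf T}$ over
each part has norm at most $(r^{-1/2}+\varepsilon^{1/2})^2$.
If $\varepsilon\le1/(36r^3)$, each of these sums then lies between
$I/(2r)$ and $2I/r$; the lower bound comes from subtracting the other
parts from $I$. Take $u_e=L^{-1/2}(\one_{x(e)}-\one_{y(e)})$, where $L$
is the Laplacian of $H$ on the vectors with sum zero. Cheeger's
inequality~\cite{Ch} bounds the spectral gap of the normalized
Laplacian below by $\Psi^2/2$, so $\|u_e\|^2\le8/(k\Psi^2)\le1/(36r^3)$.
Thus $H$ splits into $r$ parts, each containing a fraction between
$1/(2r)$ and $2/r$ of every cut. Let $H_1,\dots,H_{K-1}$ be $K-1$ of
them, and let $W$ be the union of the others.

At most $\rho\Psi d(v)/8$ edges at $v$ lie outside $W$, so $W$ is a
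$\Psi/2$-expander. Put
\[
 g_j=\tfrac12\deg_{H_j},\qquad g_0=g_K=0,\qquad
 b_j(v)=w_j(v)-g_{j-1}(v)-g_j(v).
\]
Then $\sum_jb_j=\deg_W$, and the degrees of $w_j|_W$ are within
$\rho\Psi d(v)/8$ of $b_j$. Lemma~\ref{Flow} gives $f_j$ on $W$ with
$|f_j|\le\rho/4$ such that $w_j|_W+f_j$ has degrees $b_j$. The average
$\bar f$ of the $f_j$ has zero degrees. Hence the functions
$w_j|_W+f_j-\bar f$ are nonnegative, have sum $1$, and have degrees $b_j$.

Round them by the method of Beck and Fiala~\cite{BF}. Suppose $N>0$ of
their values are fractional. Vary these values while preserving the sum
on each edge and each degree that involves at least five of them.
This imposes at most $N/2+2N/5<N$ equations, so we can make one more
value equal to $0$ or $1$. In the end $W$ splits into subgraphs $W_j$
with $|\deg_{W_j}-b_j|\le4$.

The function $\xi_j=\sum_{i\le j}(b_i-\deg_{W_i})$ is balanced and
bounded by $4K$, and $g_j+\xi_j$ is integer valued. For $1\le j<K$,
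the graph $H_j$ is a $\Psi/(2r)$-expander, and $4K\le\Psi k/(4r)$.
Correct the constant function $1/2$ on $H_j$ by Lemma~\ref{Flow} and
apply~(R). We obtain $F_j\subseteq H_j$ with degrees $g_j+\xi_j$.
With $H_0=F_0=F_K=\varnothing$, the required subgraphs are
$W_j\cup F_j\cup(H_{j-1}\setminus F_{j-1})$.
\end{proof}

\subsection{A symmetric matrix with blocks of equal rows}
\label{sec:matrix}

\begin{lemma}\label{Order}
Let $A\subseteq Y$ and $k/|A|\le\lambda\le n$. Consider a finite family
of functions $m:A\to[0,\lambda]$, each with $m(A)\le k$, whose sum is at
most $2n$ at every point. Then $A$ has a linear order in which
\[
 m(I)=m(A)|I|/|A|+O\bigl(n(\lambda/n)^{1/5}\bigr)
\]
for every interval $I$ and every $m$ in the family.
\end{lemma}

\begin{proof}
Harvey~\cite[Theorem~2]{Ha} proved that a matrix with entries in
$[-1,1]$, whose rows and columns have $\ell_1$-norm at most $R\ge4$,
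maps some $\pm1$ vector to a vector with entries $O(\sqrt{R\log R})$.
Add the constant function $k/|A|$ to the family, divide by $\lambda$,
and take $R=4n/\lambda$. It follows that every subset of $A$ can be cut
in two so that each function is halved up to an error $O(nR^{-2/5})$.
After $j$ rounds we have $2^j$ sets, each carrying the fraction $2^{-j}$
of each function up to an error of the same order. List these sets one
after another. If an interval $I$ contains exactly $p$ of them, then
\[
 m(I)=p2^{-j}m(A)+O(2^jnR^{-2/5}+2^{-j}n).
\]
Choose $2^j$ within a factor $2$ of $R^{1/5}$ and compare $m$ with the
constant function.
\end{proof}

Let $\delta>0$ be smaller than a suitable absolute constant, and let
$k\ge\delta^{-5}$. Suppose $Y=A_1\sqcup\dots\sqcup A_t$, where each
$A_a$ is linearly ordered and $|A_a|\ge3\delta k$. Cut $A_a$ into
intervals of size $\sigma=\lfloor\delta^4k\rfloor$, called
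\emph{blocks}, followed by an interval $U_a$ with
$\delta k\le|U_a|\le2\delta k$. The colors of $U=\bigcup U_a$ are
called \emph{single}. Let $K\le2\delta^{-4}$ be the number of blocks.

Number the blocks $B_1,\dots,B_K$ so that those in each $A_a$ are
consecutive. Define a symmetric matrix $P$ with entries in $\{q,q+1\}$ by
\[
 P(B_i,B_j)=
 \begin{cases}
 q,&\alpha-q\le\delta^3,\\
 \lfloor(i+j)\alpha\rfloor-\lfloor(i+j-1)\alpha\rfloor,
   &\alpha-q>\delta^3.
 \end{cases}
\]
For any block $B$, the sum $P_a(B)=\sigma\sum_{B'\subseteq A_a}P(B,B')$
satisfies
\begin{equation}\label{Psum}
 \bigl|P_a(B)-\alpha(|A_a|-|U_a|)\bigr|\le\delta^3k,\qquad
 P_a(B)\le\alpha|A_a|-q|U_a|.
\end{equation}
This is clear in the first case. In the second, the sum telescopes with
error at most $\sigma$, and $\sigma\le(\alpha-q)|U_a|$.

\begin{lemma}\label{Matrix}
Let $0\le\eta\le\delta^3$, and let $U'\subseteq U$ have exactly
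$K\lceil\eta k/\delta\rceil$ elements in each $U_a$. Let $T(z,a)$, for
$z\in Y$ and $a\in[t]$, be integers that are constant in $z$ on each
block and satisfy
\[
 \bigl|T(z,a)-\alpha|A_a|\bigr|\le\eta n,\qquad
 \sum_{z\in A_b}T(z,a)=\sum_{z\in A_a}T(z,b).
\]
Let $\ell$ be a symmetric nonnegative integer matrix on $U\times U$ with
entries at most $2+\delta\alpha$ and row sums at most $\delta^2n$.
Then there is a symmetric nonnegative integer matrix $Q$ on $Y\times Y$
such that:
\begin{enumerate}
\item rows in the same block coincide, and
$\sum_{y\in A_a}Q(z,y)=T(z,a)$;
\item every entry is $\alpha+O(1+\delta\alpha)$;
\item $Q$ agrees with $P$ between blocks, and $Q\ge\ell$ on $U\times U$;
\item if $z\in U$, then $Q(z,\cdot)\ge q$ on every block, with at most
one exceptional block if $z\in U'$ and none otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $P$ between blocks. The row of a block $B$ must then have sum
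$S=T(B,a)-P_a(B)$ on $U_a$. By~\eqref{Psum},
\[
 \bigl|S-\alpha|U_a|\bigr|\le2\delta^3n,\qquad S\ge q|U_a|-\eta n.
\]
Fix $a,b$. For the blocks $B\subseteq A_b$ in turn, deal
$\max(S,q|U_a|)$ units cyclically around $U_a$, each time starting
where the previous block stopped. The resulting entries are at least
$q$ and satisfy~(2), and their column sums differ by at most $1$.
If $S<q|U_a|$, remove the surplus from $\lceil\eta k/\delta\rceil$
entries in $U'\cap U_a$, at most $\lceil\delta\alpha\rceil\le q$ from
each. Use disjoint sets of colors for different blocks. Define the
transposed entries by symmetry.

It remains to fill $U\times U$. Start with $\ell$. For $z\in U_a$, the
amount still missing from $T(z,b)$ is
\[
 R(z,b)=\alpha|U_b|+O(\delta^2n)=(1+O(\delta))\alpha|U_b|.
\]
The assumption on $T$ and the symmetry of the entries already chosen
give $\sum_{z\in U_a}R(z,b)=\sum_{y\in U_b}R(y,a)$. Call this number
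$\Sigma$. For $a<b$, round the matrix $R(z,b)R(y,a)/\Sigma$ by~(R), and
add it on $U_a\times U_b$ and its transpose on $U_b\times U_a$.
For $a=b$, construct in the same way a matrix with row and column sums
$\lfloor R(z,a)/2\rfloor$. Add it and its transpose, and add $1$ at
$(z,z)$ whenever $R(z,a)$ is odd. All these entries satisfy~(2).
\end{proof}

Call a function $m:Y\to[0,\infty)$ with $m(Y)\le k$
\emph{equidistributed} if $|m(I)-m(A_a)|I|/|A_a||\le\delta^5k$ for all
$a$ and all intervals $I\subseteq A_a$. Put
\[
 \beta=\delta\sum_a\frac{k}{|A_a|},\qquad
 \Lambda_z=\{y\in Y:Q(z,y)<\alpha/2\}.
\]

\begin{lemma}\label{Average}
Let $m\ge0$ and $m(Y)\le k$. If $\alpha\ge1/\delta$ or $m$ is
equidistributed, then for every $z$ we have
$\sum_ym(y)Q(z,y)=\alpha m(Y)+O(\beta n)$ and $m(\Lambda_z)=O(\beta k)$.
\end{lemma}

\begin{proof}
If $\alpha\ge1/\delta$, all entries of $Q$ are $(1+O(\delta))\alpha$,
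and both claims follow. Otherwise $m(U)$ and each $m(B)$ are
$O(\beta k)$. The set $\Lambda_z$ is covered by $U$ and one block, which
proves the second claim. All entries are $O(\alpha)$, so $U$ contributes
$O(\beta n)$ to the sum. The blocks in $A_a$ contribute
\[
 \frac{m(A_a)}{|A_a|}\bigl(T(z,a)-O(\delta n)\bigr)+O(K\delta^5n)
 =\alpha m(A_a)+O\bigl(\delta nk/|A_a|\bigr).\qedhere
\]
\end{proof}

\subsection{Realizing the matrix}

Suppose now that $V$ is partitioned into \emph{pieces}
$V_a=X_a\sqcup A_a$. An edge from $X_a$ to $A_b$, with $a\ne b$, is a
\emph{cross edge of type} $\tau=(a,b)$. Put
$\partial_\tau=\one_b-\one_a\in\mathbb Z^t$. For a function $g$ on
vertices, let $D(g)\in\mathbb R^t$ have coordinates $g(A_a)-g(X_a)$.
If a function on edges has degrees $g$ and total value $s_\tau$ on each
type $\tau$, then $D(g)=\sum_\tau s_\tau\partial_\tau$.

In the next lemma, $H$ consists of the balls that are not yet labeled,
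and $p_z$ is what remains of the required degrees $Q(z,\cdot)$.

\begin{lemma}\label{Realize}
Let $\theta=c_0\Phi$, where $c_0>0$ is a small absolute constant, and let
$0<\gamma\le1$. Let $Q$ be as in Lemma~\ref{Matrix}, with
$t^2|U|\le\theta k$. Let $H\subseteq G$ have degrees at least
$(1-\theta)d(v)$ and induce a $\Phi$-expander in each piece. Suppose that
for each type $\tau$ its set $E_\tau$ of edges of that type is empty or
has size at least $\gamma nk$.

Let $p_z$, $z\in Y$, be functions on $V(H)$ with
$0\le p_z\le Q(z,\cdot)$ and $\sum_zp_z=\deg_H$. Assume that $p_z$ is
integer valued for $z\in U$, and that on each block the functions $p_z$
coincide and $\sigma p_z$ is integer valued. Put
\[
 Z_z=\Bigl\{v\in V(H):p_z(v)<
 \max\Bigl((1-\theta)Q(z,v),\frac{d(v)}{4k}\Bigr)\Bigr\},
\]
and suppose that the following hold for every $z$.
\begin{itemize}
\item[(a)] $\sum_{e\in F}Q(z,y(e))=(1\pm\theta)\alpha|F|$ if $F$ is some
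$E_\tau$ or the set of edges of $H$ at a child.
\item[(b)] Every vertex $v$ sends at most $\theta d(v)$ edges to $Z_z$,
and at most $\theta|E_\tau|$ edges of $E_\tau$ meet $Z_z$.
If $z\notin U$, then $Z_z=\varnothing$.
\item[(c)] $D(p_z)=\sum_\tau s_{z,\tau}\partial_\tau$ for some
$s_{z,\tau}=(1\pm\theta)|E_\tau|/k$.
\end{itemize}
If $k(\delta^4\gamma\Phi)^6$ exceeds a suitable absolute constant, then
$H$ splits into one subgraph with degrees $p_z$ for each $z\in U$ and one
with degrees $\sigma p_z$ for each block.
\end{lemma}

\begin{proof}
Let $C_0\ge1$ be an absolute constant with $Q\le C_0\alpha$, and put
$C_1=2C_0+1$. Call a spanning subgraph $H'\subseteq H$ \emph{large} if it
omits at most $C_1\theta d(v)$ edges at each vertex $v$ and at most
$C_1\theta|E_\tau|$ edges of each type.

Fix a large $H'$ and a color $z$. We first find a function on $E(H')$
with degrees $p_z$. A child in $Z_z$ has $p_z=0$, by integrality.
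Give the edges at these children weight zero. At each color $y$, spread
$p_z(y)$ evenly over the other $(1-O(\theta))n$ edges. The resulting
function $w_z$ is at most $2C_0/k$, and it is at least $1/(4k)$ on the
edges avoiding $Z_z$. By (a) and~(b),
\[
 w_z(x)=p_z(x)+O(\theta)\quad\text{for children }x\notin Z_z,\qquad
 w_z(E_\tau)=(1+O(\theta))|E_\tau|/k,
\]
and its other degrees are exact. For each $\tau$, spread the amount
$s_{z,\tau}-w_z(E_\tau)$ evenly over the edges of $E_\tau\cap H'$ that
avoid $Z_z$. Each weight changes by $O(\theta/k)$. The error in the
degrees is now $O(\theta d(v)/k)$, vanishes on $Z_z$, and by~(c) is
balanced on every piece. By (E) and Lemma~\ref{Flow} it can be corrected
inside the pieces of $H'-Z_z$. Thus $w_z+f_z$ has degrees $p_z$ for some
$f_z$ supported on $H'-Z_z$ with
\[
 |f_z|=O\bigl(\theta/(\Phi k)\bigr)\le1/(16k).
\]
In particular, $0\le w_z+f_z\le C_1/k$.

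Now treat the single colors in turn, starting from $H'=H$. By~(R) and
averaging, some $F\subseteq H'$ has degrees $p_z$ and satisfies
\[
 \sum_{\tau:E_\tau\ne\varnothing}\frac{|F\cap E_\tau|}{|E_\tau|}
 \le\frac{C_1t^2}{k}.
\]
Delete $F$ from $H'$. Since $t^2|U|\le\theta k$, the graph $H'$ stays
large throughout.

The final $H'$ has degrees $\sum_{z\notin U}p_z$. Construct $w_z,f_z$ on
it for all $z\notin U$, making the same choices within each block.
Then $\sum_{z\notin U}w_z=1$, so the average $\bar f$ of the $f_z$ has
zero degrees. The functions $\sigma(w_z+f_z-\bar f)$, one for each block,
have sum $1$ and degrees $\sigma p_z$, and they are at least
$\sigma/(8k)\ge\delta^4/16$.

By Lemma~\ref{Integral}, it remains to check that each component of $H'$
is a $\gamma\Phi/8$-expander. Consider a cut of the component, and let
$m$ be the total volume of the smaller sides of its pieces. At least
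$\Phi m/2$ edges cross the cut. This suffices if $m\ge\gamma nk/4$ or if
all the larger sides lie on one side of the cut. Otherwise some type
joins two pieces whose larger sides are separated, and at least
$\gamma nk/2-m\ge\gamma nk/4$ of its edges cross the cut.
\end{proof}

\subsection{Expanders}

\begin{proof}[Proof of Theorem~\ref{ExpanderT}]
We may assume $k\ge2$. First suppose $n\ge k^3/\Phi$. Write $n=qk+r$ and
fix $o\in Y$. For $y,z\ne o$, put
\[
 Q(z,y)=q,\qquad Q(o,y)=Q(y,o)=q+r,\qquad Q(o,o)=q-(k-2)r.
\]
The row sums are $n$, and $|Q(o,y)-\alpha|\le k^2\le\Phi n/k$.
Correct the constant function $1/k$ by Lemma~\ref{Flow} and apply~(R) to
obtain a subgraph with degrees $Q(o,\cdot)$. Its complement has degrees
$(k-1)Q(z,\cdot)$ for any $z\ne o$, so (K) and Lemma~\ref{Labels} finish
this case.

Otherwise $k^3>\Phi n\ge\Phi^{-99}/c$, because $\mu\ge1$. Take $t=1$ and
$\gamma=1$, and let $\delta$ be a small absolute constant times $\theta$.
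For small $c$, the bound $k>c^{-1/3}\Phi^{-33}$ gives all the required
lower bounds on $k$. If $\alpha<1/\delta$, order $Y$ by applying
Lemma~\ref{Order} to the rows of $M$, with $\lambda=\mu$. The error is
$O(c^{1/5}\Phi^{20}k/\delta)\le\delta^5k$, so the rows are
equidistributed. If $\alpha\ge1/\delta$, use any order.

Apply Lemma~\ref{Matrix} with $T=n$, $\eta=0$, and $\ell=0$, so that
$U'=\varnothing$. By Lemma~\ref{Average}, the hypotheses of
Lemma~\ref{Realize} hold for $H=G$ and $p_z=Q(z,\cdot)$. Split the
subgraph of each block into $\sigma$ parts by~(K), and apply
Lemma~\ref{Labels}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{SpectralC}]
The second singular value $s$ is the operator norm of $M-J$, where $J$
is the matrix of ones. We may assume $M\ne J$. Then $s\ge1$ and
$\mu\le1+s\le2c'n$. The normalized Laplacian of $G$ has spectral gap at
least $1-c'\ge1/2$, so $G$ is a $1/4$-expander. Apply
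Theorem~\ref{ExpanderT}.
\end{proof}

\subsection{Proof of Theorem~\ref{MainT}}

\subsubsection{The pieces and the edges between them}

Directly from the definition of $\mu$, a vertex $v$ sends at most
\begin{equation}\label{Dense}
 \mu\,d(v)\,\frac{\vol S}{nk}
\end{equation}
edges to a set $S$.

\begin{lemma}\label{Pieces}
Let $\Phi=1/(300\mu^2)$. The set $V$ has a partition into $t\le4\mu$
pieces, each of which induces a $\Phi$-expander and contains at least
$k/(5\mu)$ colors.
\end{lemma}

\begin{proof}
Among the partitions whose parts have volume at least $nk/(8\mu)$,
minimize the number of cross edges minus $\Phi nkt$, where $t$ is the
number of parts. Here $t\le16\mu$, so comparison with the trivial
partition shows that there are fewer than $nk/(16\mu)$ cross edges.
By~\eqref{Dense}, a part of volume at most $nk/(2\mu)$ would have at least
$nk/(16\mu)$ outgoing edges. Hence all volumes exceed $nk/(2\mu)$, and
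$t\le4\mu$. Since $k|X_a|$ and $n|A_a|$ differ by less than
$nk/(16\mu)$, we also get $|A_a|\ge k/(5\mu)$.

Let $V_a=S\sqcup S'$ with $\vol S\le\vol S'$. If
$\vol S\ge nk/(8\mu)$, we could make $S$ a new part. So at least
$\Phi nk\ge\Phi\vol S$ edges join $S$ to $S'$. Otherwise at least
$\frac78\vol S$ edges leave $S$, by~\eqref{Dense}. We could move $S$ to
any other part, so no other part receives more of these edges than $S'$.
Thus $S'$ receives at least $7\vol S/(8t)\ge\Phi\vol S$ of them.
\end{proof}

Fix this partition. Put $\nu_b=|A_b|/k$, and let $N_\tau$ be the number
of cross edges of type $\tau$. Counting degrees gives
\begin{equation}\label{Divergence}
 n|A_a|-k|X_a|=\sum_\tau N_\tau\partial_\tau(a).
\end{equation}
If $N_{\tau,b}$ edges of type $\tau$ are put into the subgraphs $G_z$
with $z\in A_b$, then the sum of $Q$ over $A_b\times A_a$ has to be
\[
 \Gamma(b,a)=|A_b||X_a|+\sum_\tau N_{\tau,b}\partial_\tau(a).
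\]
The hypothesis on small cuts allows us to make this matrix symmetric.

\begin{lemma}\label{Quotient}
Suppose that every vertex set with fewer than $25\mu t^9$ outgoing edges
is balanced. Then there are nonnegative integers $N_{\tau,b}$ with
$\sum_bN_{\tau,b}=N_\tau$ and $|N_{\tau,b}-\nu_bN_\tau|\le5t^7$ for which
$\Gamma$ is symmetric.
\end{lemma}

\begin{proof}
Call a type \emph{strong} if $N_\tau\ge25\mu t^7$, and \emph{weak}
otherwise. Call the components of the undirected graph of strong types on
$[t]$ \emph{clusters}. The union of the pieces in a cluster is balanced.
By~\eqref{Divergence}, the numbers $N_\tau$ for weak $\tau$ therefore
form a circulation on the clusters. Write it as a sum of at most $t^2$
directed cycles, loops allowed, with positive integer multiplicities.
Divide each multiplicity, and each strong $N_\tau$, into integers
proportional to $\nu_1,\dots,\nu_t$ up to errors less than $1$.

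This gives a first choice of $N_{\tau,b}$, with deviations
$\varepsilon_{\tau,b}=N_{\tau,b}-\nu_bN_\tau$ at most $t^2$ in absolute
value. By~\eqref{Divergence},
\[
 \Gamma(b,a)=\alpha|A_a||A_b|+
 \sum_\tau\varepsilon_{\tau,b}\partial_\tau(a).
\]
The last term vanishes when summed over all $b$, and also when summed
over $a$ in a cluster. Hence the integer matrix
$\Delta=\Gamma-\Gamma^{\mathsf T}$ has zero line sums and zero sum on each
product of two clusters. Its entries are at most $4t^3$ in absolute value.

Extend a spanning forest of the strong types to a tree on $[t]$, and
orient its edges. Let $\partial_1,\dots,\partial_{t-1}$ be the
corresponding differences of unit vectors, and let $S_i$ be the side of
the $i$th edge that contains its head. The vectors $\one_{S_i}$ are dual
to the $\partial_i$, so
\[
 \Delta=\sum_{i<j}c_{ij}
 (\partial_i\partial_j^{\mathsf T}-\partial_j\partial_i^{\mathsf T}),
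 \qquad c_{ij}=\one_{S_i}^{\mathsf T}\Delta\one_{S_j},\quad
 |c_{ij}|\le4t^5.
\]
If neither edge lies in the forest, then $S_i,S_j$ are unions of clusters
and $c_{ij}=0$. Moving one unit from $N_{\tau,b'}$ to $N_{\tau,b}$ adds
$(\one_b-\one_{b'})\partial_\tau^{\mathsf T}$ to $\Gamma$. So every other
term can be cancelled by $|c_{ij}|$ such moves with $\tau$ strong.
At most $2t^7$ moves are made. Since $\nu_bN_\tau\ge5t^7$ for strong
$\tau$, all the numbers remain nonnegative.
\end{proof}

\subsubsection{Labeling the balls}

\begin{proof}[Proof of Theorem~\ref{MainT}]
We shall apply Lemma~\ref{Realize} with expansion $\Phi/2$, so put
$\theta=c_0\Phi/2$. Let $\delta=(2\mu)^{-C_2}$, where $C_2$ is a large
absolute constant. Then $\delta$ times any of the fixed polynomials in
$\mu$ below is smaller than $\theta$. Put $\gamma=\delta^{100}$,
$\eta=\delta^{40}$, and $C=700C_2$. A set consisting of one child is not
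balanced, so $k\ge\delta^{-700}$. Take the numbers $N_{\tau,b}$ from
Lemma~\ref{Quotient}.

Lemma~\ref{Realize} cannot handle types with few edges. We label these
edges separately, together with all edges at the vertices where they
concentrate.

\medskip
\emph{Step 1: exceptional vertices.}
Initially $V_0=\varnothing$ and all cross edges are \emph{regular}.
Suppose that the regular edges of some type form a nonempty set $F$ with
$|F|<2\gamma nk$. Add to $V_0$ every vertex $v$ that meets more than
$\delta^{50}d(v)$ edges of $F$. Then declare the edges of $F$ and all
cross edges meeting $V_0$ \emph{irregular}, and repeat. There are at most
$t^2$ rounds, each adding volume at most $4\delta^{50}nk$.
Using~\eqref{Dense}, we obtain:
\begin{itemize}
\item $\vol V_0\le\delta^{49}nk$, and at most $2\delta^{49}nk$ edges are
irregular;
\item a vertex $v\notin V_0$ meets at most $2\delta^{49}d(v)$ edges that
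are irregular or go to $V_0$.
\end{itemize}
Let $E_\tau$ be the set of regular edges of type $\tau$, and put
\[
 \omega(v)=\frac{d(v)}{nk}+
 \sum_{\tau:E_\tau\ne\varnothing}\frac{\deg_{E_\tau}(v)}{|E_\tau|}.
\]
Then $\omega(V)\le4t^2$, $\omega(V_0)\le\delta^{49}$, and
$\omega(v)\le\delta^{-101}d(v)/(nk)$. A set $S$ receives at most
$\mu\omega(S)d(v)$ edges from any vertex $v$, and meets at most
$\omega(S)|E_\tau|$ edges of $E_\tau$.

\medskip
\emph{Step 2: blocks.}
Order each $A_a$ with the colors of $V_0$ first. If $\alpha<1/\delta$,
order the others by Lemma~\ref{Order} with $\lambda=1/\gamma$, applied to
the rows of $M$ and the functions $y\mapsto k\deg_{E_\tau}(y)/|E_\tau|$.
In that case all these functions become equidistributed. Form the blocks
and the set $U$ as in Section~\ref{sec:matrix}. Then
$U\cap V_0=\varnothing$ and $\beta\le20\mu^2\delta$.

Let $U'$ consist of the $K\lceil\eta k/\delta\rceil\le4\delta^{35}k$
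colors of least weight $\omega$ in each $U_a$, and put $V^*=V_0\cup U'$.
Then $\omega(V^*)\le\delta^{33}$, so each vertex $v$ sends at most
$\delta^{32}d(v)$ edges to $V^*$.

\medskip
\emph{Step 3: irregular edges.}
By repeated use of~(R), split the irregular edges of each type $\tau$
into groups $1,\dots,t$. Group $b$ gets the fraction $\nu_b$ of their
number and of each of their degrees, up to an error at most $t$.
If $E_\tau=\varnothing$, move $O(\mu^8)$ edges so that group $b$ has
exactly $N_{\tau,b}$ edges of type $\tau$.

For each $v\in V_0$, each type, and each $b$, take the edges of that type
in group $b$ that join $v$ to $V\setminus V^*$. Pack them into
\emph{bundles} of $\sigma$ edges, leaving fewer than $\sigma$ unpacked.
At least $\Phi d(v)$ edges at $v$ stay in its piece. So the number of
bundles at $v$ in group $b$ is at most
\[
 \frac{\nu_b(1-\Phi)d(v)+O(\mu^9)}{\sigma}
 \le\frac{d(v)}{k}\cdot\frac{|A_b|-3\delta k}{\sigma}.
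\]
By~\eqref{Psum}, we can give these bundles to the blocks $B\subseteq A_b$
so that $B$ gets at most one if $v$ is a child, and at most $P(B,B')$ if
$v$ is a color in the block $B'$.

Call the unpacked irregular edges \emph{loose}. Any other edge with both
ends in $V^*$ has its child in $V_0$; call it loose too, and put it in
group~$1$. Each vertex $v$ meets at most $\delta^3d(v)$ loose edges, and
at most $2\delta^{49}d(v)$ if $v\notin V_0$. Define the \emph{cost} of an
edge as the sum of $k\omega(v)/d(v)$ over its ends $v$. Each cost lies
between $1/n$ and $\delta^{46}$, and the loose edges have total cost at
most $k\omega(V_0)+2\delta^{49}k\omega(V)\le\delta^{48}k$.

Give the loose edges of group $b$, one at a time, to colors
$z\in U_b\setminus U'$. Each time choose a color $z$ whose edges so far
cost at most $\delta^{46}$ in total and which has fewer than
$\lceil\delta d(v)/(2k)\rceil$ edges at each end $v$ of the new edge.
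This excludes at most $5\delta^2k$ of at least $\delta k/2$ candidates.
In the end each single color has cost at most $2\delta^{46}$, and hence at
most $2\delta^{46}n$ edges. It has at most one edge at any child, and at
most $\lceil\delta\alpha/2\rceil\le q$ at any color.

\medskip
\emph{Step 4: the matrix.}
For $z\in U$, let $i_{z,\tau}$ count the edges of type $\tau$ given to
$z$. For $z$ in a block, let it count the bundles of type $\tau$ given to
that block. Choose integers $s_{z,\tau}$ with
\[
 \sum_{z\in A_b}(s_{z,\tau}+i_{z,\tau})=N_{\tau,b}
\]
by putting $s_{z,\tau}=\lfloor|E_\tau|/k\rfloor$ on the blocks and sharing
the remainder as evenly as possible over $U_b$. Then
$s_{z,\tau}=|E_\tau|/k+O(1/\delta)$, and $s_{z,\tau}=0$ if
$E_\tau=\varnothing$. Put
\[
 T(z,a)=|X_a|+\sum_\tau(s_{z,\tau}+i_{z,\tau})\partial_\tau(a).
\]
We have $\sum_{z\in A_b}T(z,a)=\Gamma(b,a)$, which is symmetric. Also
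$\sum_\tau i_{z,\tau}\le4\delta^{45}n$, so \eqref{Divergence} gives
$|T(z,a)-\alpha|A_a||\le\eta n$. For $y,z\in U$, let $\ell(z,y)$ be the
number of edges at $y$ given to $z$ plus the number of edges at $z$ given
to $y$. Step~3 gives the bounds on $\ell$ needed for Lemma~\ref{Matrix}.
We obtain a matrix $Q$, whose row sums are $\sum_aT(z,a)=n$.

A single color $z$ must receive $Q(z,v)$ edges at each vertex $v$, and a
block containing $z$ must receive $\sigma Q(z,v)$. Call the number still
missing its \emph{demand} at $v$. All demands are nonnegative, by Step~3
and parts (3) and~(4) of Lemma~\ref{Matrix}. Here we use that no bundle
meets $U'$, that no color of $U'$ has been given an edge, and that bundles
use at most $2\delta^{49}d(v)$ edges at a vertex $v\notin V^*$.

\medskip
\emph{Step 5: the remaining edges at $V^*$.}
Treat the vertices $v\in V^*$ in turn. The unassigned edges at $v$ all go
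to $V\setminus V^*$, and their number is the sum of the demands at $v$.
At least $\Phi d(v)/2$ of them stay in the piece of $v$.

The single colors demand $O(\mu\delta)d(v)$ edges at $v$ in total. Meet
each unit of the demand of $z\in U$ with an unassigned edge $vv'$ inside
the piece, such that $z$ has positive demand at $v'$ and
$\omega(v')\le d(v')/(\delta nk)$. To see that this is possible, note that
$z$ never has more than
\[
 2\delta^{46}n+O(\vol V^*/k)=O(\delta^{33}n)
\]
edges. If its demand at $v'$ is zero, then $v'\in\Lambda_z$ or $z$ already
has at least $d(v')/(2k)$ edges at $v'$. Thus the unsuitable vertices $v'$
have volume $O(\mu^2\delta)nk$, and by~\eqref{Dense} they account for only
$O(\mu^3\delta)d(v)$ edges at $v$.

Give the other edges at $v$ to the blocks according to their demands
at $v$. Altogether at most $2\delta^{32}d(v')$ edges are assigned at any
$v'\notin V^*$, so the demands of the blocks there remain positive.

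\medskip
\emph{Step 6: completion.}
Let $H$ be the graph of unassigned edges on $V\setminus V^*$. Let $p_z$ be
the demand of $z$ if $z\in U$, and the demand of its block divided by
$\sigma$ otherwise. We check the hypotheses of Lemma~\ref{Realize}.
The degrees of $H$ are at least $(1-2\delta^{32})d(v)$, and its pieces are
$\Phi/2$-expanders by~(E). It retains all but the fraction $\delta^{33}$
of each $E_\tau$. Condition~(a) now follows from Lemma~\ref{Average} and
Step~2.

For~(b), first let $z\notin U$. On $V(H)$ we have $Q(z,v)\ge d(v)/(2k)$
and $p_z(v)\ge Q(z,v)-2\delta^{32}d(v)/\sigma$, so $Z_z=\varnothing$.
Now let $z\in U$. At a vertex $v\in Z_z\setminus\Lambda_z$, the color $z$
has been given at least $\theta d(v)/(2k)$ edges. Summing
$k\omega(v)/d(v)$ over the ends outside $V^*$ of the edges given to $z$
in Steps 3 and~5, we get
\[
 \tfrac{\theta}{2}\,\omega(Z_z\setminus\Lambda_z)
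 \le2\delta^{46}+O(\delta^{33}n)/(\delta n)=O(\delta^{32}).
\]
Lemma~\ref{Average} gives $\omega(\Lambda_z)=O(\mu^4\delta)$. Hence
$\mu\omega(Z_z)\le\theta/2$, which implies~(b).

For~(c), all demands vanish on $V^*$, so the definition of $T$ gives
$D(p_z)=\sum_\tau s_{z,\tau}\partial_\tau$ for $z\in U$. For $z$ in a
block, the regular edges assigned in Step~5 decrease the coefficient
$s_{z,\tau}$ by at most $\delta^{33}|E_\tau|/\sigma
\le2\delta^{29}|E_\tau|/k$, which is within the allowed error.

Lemma~\ref{Realize} now meets all demands exactly. The edges given to a
block containing $z$ form a subgraph of $G$ with degrees
$\sigma Q(z,\cdot)$. Split it into $\sigma$ parts by~(K), and apply
Lemma~\ref{Labels}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ErrorC}]
Put $f=\lceil(2\mu+2)^C\rceil$. Suppose first that $k\le10^4\mu^3f$.
Split $G$ into $k$ subgraphs $G_z$ by~(K). Their degrees are $1$ at the
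children and $q$ or $q+1$ at the colors. The pairing of
Lemma~\ref{Labels} then misses at most $k^2$ balls, and the total error is
at most $2k^2$.

For larger $k$, take the partition from Lemma~\ref{Pieces}. For each
$a<t$, choose $f$ pairs consisting of an edge inside $V_a$ and an edge
inside $V_{a+1}$. Every vertex has at least $\Phi k/\mu$ distinct
neighbors in its piece, so all these edges can be chosen vertex disjoint.
Interchange the colors of the two balls in each pair. The new
distribution has multiplicities at most $\mu+1$. A cut that splits a piece
has at least $\Phi k-2f\ge f$ edges, and any other cut has at least $2f$.
By Theorem~\ref{MainT}, the new distribution is solvable. The same
involution, applied with the original colors, has total error at most
$4tf$.
\end{proof}

\subsection{Proof of Theorem~\ref{BarrierT}}\label{sec:barrier}

\begin{proof}
Let $G_0$ be an $(n_0,k_0)$-distribution on $X_0\sqcup Y_0$, and let
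$m\ge2$. Replace each $x\in X_0$ by a piece with $m$ children and $m+1$
colors, and each $y\in Y_0$ by a piece with $m-1$ children and $m$ colors.
Then $n=n_0m+k_0(m-1)$ and $k=n_0(m+1)+k_0m$, so
\[
 mk-(m+1)n=k_0,\qquad mn-(m-1)k=n_0.
\]
Mark one child in each piece $x$ and one color in each piece $y$, and
place a copy of $G_0$ on the marked vertices. By these identities, the
missing degrees are balanced on each piece. Fill each piece by rounding
the rank one matrix with these line sums. We obtain an
$(n,k)$-distribution $G$ with $\mu\le2(n_0+k_0)$. We show that a solution
of $G$ yields a solution of $G_0$.

After the swaps, draw an arc for each ball from the piece of its holder
to the piece of its color. Delete loops and cancel opposite arcs.
Every child now has every color once, and $m^2-(m-1)(m+1)=1$. So what
remains is exactly one arc $x\to y$ for each $(x,y)\in X_0\times Y_0$.

Fixed balls and swaps that involve no ball of $G_0$ contribute nothing.
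A ball $xy$ of $G_0$ swapped with an internal ball of a piece $z$
contributes the arcs $x\to z$ and $z\to y$; say that it \emph{passes
through} $z$. Only such swaps contribute arcs within $X_0$ or within
$Y_0$. Hence, for distinct $z,z'$ in the same part of $G_0$, the number of
balls at $z$ passing through $z'$ equals the number of balls at $z'$
passing through $z$. Pair these balls with each other. Keep the swaps
between two balls of $G_0$, and fix all its other balls. The resulting
involution of $G_0$ produces the same arcs from $X_0$ to $Y_0$, so it is
a solution.
\end{proof}

\section{Further discussion}

We have not proved Conjecture~\ref{Conj} in full. By
Theorem~\ref{MainT}, a counterexample must contain an unbalanced set with
fewer than $(2\mu)^C$ outgoing edges. By Theorem~\ref{BarrierT}, settling
this remaining case for every fixed $\mu$ and all large $n,k$ would settle
every case.

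The constant $C$ is large, and we have not tried to optimize it.
Theorem~\ref{MainT} says nothing once $\mu$ exceeds a small power of
$\min(n,k)$. Theorem~\ref{ExpanderT} covers part of that range, but it
does not reach, for example, the distributions with $2n=3k$ in which every
child holds only two colors. It would be interesting to know whether
edge connectivity $O(\mu)$ already implies solvability.

\end{document}
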